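\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{$O(n)$-invariants of several matrices in characteristic two}
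\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the characteristic is not two, the orthogonal invariants of several $n\times n$ matrices are generated by coefficients of characteristic polynomials. We study the remaining characteristic, for even $n$. We introduce invariants $\pi_k$, where $n/2<k\leq n$, which compute the Arf invariant of a pencil of quadratic forms. Together with the classical invariants they give an explicit separating system of degree $O(n^2\log n)$, and the algebra of all invariants is the normalization of the algebra generated by this system. We also prove that the normalization cannot be avoided by adding further invariants with integer coefficients: for $n\geq 8$, even a single matrix has invariants in characteristic two that do not come from characteristic zero.
\end{abstract}

\section{Introduction}\label{section_intro}

\subsection{Invariants}

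Throughout, $\FF$ is an algebraically closed field of characteristic two, $n=2l$ is a positive even integer, and $d\geq1$. Over any commutative ring, $O(n)$ is the group preserving the quadratic form
$$q(v)=v_1v_{l+1}+\cdots+v_lv_{2l}.$$
The polar form $b(u,v)=q(u+v)-q(u)-q(v)$ has the matrix $J=\left(\begin{smallmatrix}0&E_l\\E_l&0\end{smallmatrix}\right)$. The role of the transpose is played by the adjoint $A^{\ast}=JA^TJ$.

Let $X_1,\ldots,X_d$ be generic $n\times n$ matrices and let $R$ be the $\FF$-algebra of polynomials in their entries. The group $O(n)$ acts on $M_n^d$ by simultaneous conjugation, and $R^{O(n)}$ denotes the algebra of {\it all} invariant polynomials. It contains the coefficients $\si_1(A),\ldots,\si_n(A)$ of the characteristic polynomial of each monomial $A$ in $X_i,X_i^{\ast}$. In characteristic two $b$ is alternating, so these elements are invariant under the larger group $Sp(n)$. Other invariants are needed to recover $q$.

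For a generic matrix $A$ over $\ZZ$ there is a unique expansion
\begin{equation}\label{eq_def}
\det\bigl(E+t(A+A^{\ast})\bigr)=\Bigl(1+\sum_{k=1}^{l}p_k(A)t^k\Bigr)^2-4\sum_{k=l+1}^{n}\pi_k(A)t^k .
\end{equation}
The polynomials $\pi_k$ have integer coefficients (Lemma~\ref{lemma_integral}), so they can be reduced modulo two.

Let $A_0=E,A_1,\ldots,A_m$ be all monomials in $X_1,\ldots,X_d,X_1^{\ast},\ldots,X_d^{\ast}$ of length at most
$$L=4n\log_2n+12n.$$
Denote by $\algA\subset R^{O(n)}$ the subalgebra generated by the coefficients of
\begin{equation}\label{eq_gens}
\si_k\Bigl(\sum_{i}z_iA_i\Bigr)\quad(1\leq k\leq n),\qquad \pi_k\Bigl(\sum_{i}z_iA_i\Bigr)\quad(l<k\leq n),
\end{equation}
regarded as polynomials in $z_0,\ldots,z_m$. These generators are homogeneous of degree at most $nL$, a bound which does not depend on $d$.

\begin{theo}\label{theo_main}
For every even $n$ and every $d\geq1$ the following statements hold.
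\begin{enumerate}
\item[(a)] If two points of $M_n^d$ are separated by $R^{O(n)}$, then they are separated by $\algA$.
\item[(b)] The algebra $R^{O(n)}$ is the normalization of $\algA$. In particular, a polynomial $f\in R$ is invariant if and only if it is a quotient of two elements of $\algA$.
\end{enumerate}
\end{theo}

An {\it integral invariant} is a polynomial over $\ZZ$ in the entries of $X_1,\ldots,X_d$ that is invariant under $O(n,\CC)$. The reductions of integral invariants span a subalgebra $R_{\rm int}$, and
$$\algA\subset R_{\rm int}\subset R^{O(n)}.$$
For $GL(n)$ and $Sp(n)$ in every characteristic, and for $O(n)$ in odd characteristic, the analogue of the second inclusion is an equality. Our second result shows that this principle fails in the remaining case.

\begin{theo}\label{theo_lift}
If $n\geq8$ is even and $d\geq1$, then $R_{\rm int}\neq R^{O(n)}$.
\end{theo}

\begin{cor}\label{cor_lift}
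Let $n\geq 8$ be even and $d\geq1$. Then
\begin{enumerate}
\item[(a)] no system of integral invariants generates the matrix $O(n)$-invariants in all characteristics;
\item[(b)] the Hilbert series of $R^{O(n)}$ differs from the one in characteristic zero;
\item[(c)] the algebra $R_{\rm int}$ is not normal, and its normalization is $R^{O(n)}$.
\end{enumerate}
\end{cor}

We do not obtain a list of generators for the normalization in Theorem~\ref{theo_main}, and we do not know whether Theorem~\ref{theo_lift} holds for $n=4,6$. For odd $n$ the polar form is degenerate in characteristic two, so $A^{\ast}$ is not defined. This case is not considered here.

\subsection{The known results on invariants}

In characteristic zero the generators go back to Sibirskii~\cite{Sibirskii} and Procesi~\cite{Procesi}. Donkin~\cite{Donkin} treated $GL(n)$ in arbitrary characteristic, and Zubkov treated $Sp(n)$ and $O(n)$. His result for the orthogonal group is the following.

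\begin{theo}[Zubkov~\cite{Zubkov}]
Over an infinite field of characteristic different from two, the matrix $O(n)$-invariants are generated by the elements $\si_k(A)$, where $A$ is a monomial in $X_i,X_i^{\ast}$.
\end{theo}

Under the same assumption on the characteristic, Lopatin determined the relations between these generators~\cite{Lopatin_rel,Lopatin_free}. He points out in~\cite{Lopatin_rel} that characteristic two was open even for invariants of several vectors.

Vector invariants in characteristic two were studied by Domokos and Frenkel~\cite{DF1,DF2}; see also~\cite{Domokos} for $SO(4)$. They described the rational invariants, proved that the algebra of invariants is finite over the subalgebra generated in degree two, and constructed indecomposable invariants of arbitrarily large degree. Theorem~\ref{theo_main} is a counterpart of the first two results for matrices. The new difficulty is that $q$ can be evaluated on a vector, whereas a tuple of matrices provides no vector on which to evaluate it.

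\subsection{Historical remarks on $\pi_k$ and on the method}

Dividing an integral invariant by two before reducing it is a device used in~\cite{DF1,DF2}. The congruence for the discriminant behind~\eqref{eq_def}, and its relation with the Arf invariant, are classical; see Kneser~\cite{Kneser}. Dolgachev and Duncan~\cite{DD} relate Arf invariants to the classification of pencils of quadratic forms in odd dimension. Reduction along singular submodules is a standard tool of Witt theory (cf.~\cite{QSS}). The proof of Theorem~\ref{theo_lift} is suggested by the local description of quiver quotients due to Le Bruyn and Procesi~\cite{LBP} and, in positive characteristic, to Domokos and Zubkov~\cite{DZ}.

\subsection{The structure of the paper}

Section~\ref{section_notations} collects notations and standard facts. In Section~\ref{section_definition} we construct $\pi_k$ and express the Arf invariant through them. The main step is made in Section~\ref{section_modules}: a non-zero anisotropic quadratic module is detected either by its composition factors or by Arf invariants (Lemma~\ref{lemma_key}). Theorem~\ref{theo_main} is proved in Section~\ref{section_proof}. Section~\ref{section_lift} contains the proof of Theorem~\ref{theo_lift}, which is independent of Sections~\ref{section_definition}--\ref{section_proof}.

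\section{Notations}\label{section_notations}

We write $E$ or $E_k$ for an identity matrix and $e_{ij}$ for a matrix unit. A quadratic form is {\it non-degenerate} if its polar form is. A subspace is {\it singular} if the quadratic form vanishes on it. For an operator $A$ we put
$$q_A(v)=b(v,Av).$$
The polar form of $q+q_A$ is $b\bigl(u,(E+A+A^{\ast})v\bigr)$.

Let $K$ be a field of characteristic two and $\wp(h)=h^2+h$. If $Q$ is a non-degenerate quadratic form over $K$ and $e_1,f_1,\ldots,e_r,f_r$ is a symplectic basis for its polar form $b_Q$, then
$$\Arf(Q)=\sum_iQ(e_i)Q(f_i)\in K/\wp(K)$$
does not depend on the basis~\cite{Arf}. Suitable choices of the basis give the following rules.
\begin{enumerate}
\item[(A1)] $\Arf$ is additive on orthogonal sums.
\item[(A2)] If $N$ is a singular subspace, then $Q$ and the form induced on $N^{\perp}/N$ have the same Arf invariant.
\item[(A3)] $\Arf\bigl(Q+b_Q(z,\cdot)^2\bigr)=\Arf(Q)+Q(z)$ for every vector $z$. (If $z\neq0$, take $e_1=z$.)
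\end{enumerate}
We will use them for $K=\FF(t)$. All constants lie in $\wp(\FF(t))$. If $\wp(h)$ is a polynomial, then so is $h$. Hence for $c,c'\in\FF$ we have
\begin{equation}\label{eq_wp}
ct+c't^2\in\wp(\FF(t))\quad\text{if and only if}\quad c'=c^2 .
\end{equation}
Two quadratic forms over $\FF$ with the same polar form differ by the square of a linear form.

The group scheme $O(n)$ is smooth over $\ZZ$, and the scheme of non-degenerate quadratic forms in $n$ variables is $GL(n)/O(n)$ (see~\cite[Appendix~C]{Conrad}). By flatness, an integral invariant is invariant under this group scheme, so its reduction belongs to $R^{O(n)}$. Since $O(n)$ is reductive, $R^{O(n)}$ is finitely generated and the map $M_n^d\to\Spec R^{O(n)}$ is surjective~\cite{MFK}.

The number $L$ is the value of the following bound at $k=2n$.

\begin{theo}[Shitov~\cite{Shitov}]\label{theo_Shitov}
The unital algebra generated by any set of $k\times k$ matrices over a field is spanned by the words of length at most $2k\log_2k+4k$ in these matrices.
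\end{theo}

\section{The definition of $\pi_k$}\label{section_definition}

Let $\OO$ be a discrete valuation ring of characteristic zero with maximal ideal $2\OO$. A quadratic form over $\OO$ with unimodular polar form is an orthogonal sum of binary forms $a_ix^2+xy+c_iy^2$. Indeed, two vectors with scalar product one span a unimodular plane, which can be split off. Apply this to $q+q_A$, where $A$ is a matrix over $\OO$ such that $E+A+A^{\ast}$ is invertible. As $\det J=(-1)^l$, we obtain
\begin{equation}\label{eq_disc}
\det(E+A+A^{\ast})=g^2\prod_{i=1}^l(1-4a_ic_i)\quad\text{for a unit }g\in\OO .
\end{equation}

\begin{lemma}\label{lemma_integral}
There are unique polynomials $p_k,\pi_k$ over $\ZZ$ satisfying~\eqref{eq_def}. They are integral invariants of $A$, homogeneous of degree $k$.
\end{lemma}
\begin{proof}
Let $D\in\ZZ[A][t]$ be the left hand side of~\eqref{eq_def}. Modulo two the matrix $J(E+t(A+A^{\ast}))$ is alternating. Lifting its pfaffian, we find $P_0\in\ZZ[A][t]$ with $D\equiv P_0^2\pmod 2$, $\deg_tP_0\leq l$ and $P_0(0)=1$. Apply~\eqref{eq_disc} to $tA$ over the localization of $\ZZ[A][t]$ at the prime $(2)$. Then $g\equiv P_0\pmod2$, whence $D\equiv g^2\equiv P_0^2\pmod4$. So $D=P_0^2-4U_0$ with $U_0\in t\,\ZZ[A][t]$.

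The series $\sqrt{1-4u}$ belongs to $1+2u\,\ZZ[[u]]$. Therefore
$$\sqrt D=P_0\sqrt{1-4U_0/P_0^2}\;\in\;P_0+2t\,\ZZ[A][[t]].$$
Let $P$ be the part of $\sqrt D$ of degree at most $l$ in $t$. Then $P\equiv P_0\pmod 2$, so $P^2-D$ is divisible by $4$. It is also divisible by $t^{l+1}$ and has degree at most $n$ in $t$. This gives~\eqref{eq_def}.

Conversely, in any expansion~\eqref{eq_def} the polynomial in brackets must be this truncation of $\sqrt D$. Uniqueness follows, and it implies invariance and homogeneity.
\end{proof}

\begin{lemma}\label{lemma_arf}
Let $A$ be an $n\times n$ matrix over a field $K$ of characteristic two such that $E+A+A^{\ast}$ is invertible. Then
$$\Arf(q+q_A)=\frac{\pi_{l+1}(A)+\cdots+\pi_n(A)}{\det(E+A+A^{\ast})}\quad\text{in }K/\wp(K).$$
\end{lemma}
\begin{proof}
Take for $\OO$ a Cohen ring of $K$ and lift $A$ to $\OO$. Put $P=1+\sum p_k(A)$ and $U=\sum\pi_k(A)$. By~\eqref{eq_def} and~\eqref{eq_disc},
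$$P^2-4U=g^2\prod_i(1-4a_ic_i).$$
Thus $P$ is a unit and $g=P(1+2h)$ for some $h\in\OO$. Dividing by $P^2$ and reducing modulo $8$, we get $U/P^2\equiv\sum a_ic_i+h^2+h\pmod2$. Finally, $P^2\equiv\det(E+A+A^{\ast})\pmod 2$.
\end{proof}

\begin{example}\label{ex_plane}
Assume that $A$ vanishes outside the rows and columns numbered $1$ and $l+1$. Put $\tau=a_{11}+a_{l+1,l+1}$ and $\nu=a_{1,l+1}a_{l+1,1}$. Then $D=(1+\tau t)^2-4\nu t^2$. Modulo $\nu^2$ we have
$$P\equiv1+\tau t-2\nu t^2\sum_{i=0}^{l-2}(-\tau t)^i,\qquad \pi_{l+1}(A)\equiv(-\tau)^{l-1}\nu .$$
For $n=2$ we have exactly $\pi_2(A)=a_{12}a_{21}$.
\end{example}

\begin{remark}
The invariants $\pi_k$ cannot be dropped from Theorem~\ref{theo_main}. Let $v\in\FF^n$ satisfy $q(v)\neq0$, and let $Au=b(v,u)v$. Then $A^{\ast}=A$ and $A^2=0$, so the classical invariants do not separate $A$ from zero. But $\Arf(q+t^2q_A)=t^2q(v)\neq0$ by~(A3) and~\eqref{eq_wp}. Hence $\pi_k(A)\neq0$ for some $k$.
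\end{remark}

\section{Properties of quadratic modules}\label{section_modules}

Let $T$ be the free unital $\FF$-algebra on $x_1,\ldots,x_d,x_1^{\ast},\ldots,x_d^{\ast}$ with its natural involution. All $T$-modules are finite dimensional. The dual space $N^{\vee}$ of a module $N$ is a module by $(a\varphi)(v)=\varphi(a^{\ast}v)$.

\begin{defin}[of a quadratic module]
A {\it quadratic module} is a $T$-module $V$ with a non-degenerate quadratic form $q$ whose polar form satisfies $b(au,v)=b(u,a^{\ast}v)$. It is {\it anisotropic} if it has no non-zero singular submodule.
\end{defin}

Isomorphism classes of $n$-dimensional quadratic modules are the same as $O(n)$-orbits on $M_n^d$. If $N$ is a singular submodule of $V$, then $N^{\perp}/N$ is a quadratic module. For any module $N$ let $H(N)=N\oplus N^{\vee}$, with the form $(v,\varphi)\mapsto\varphi(v)$. Note that $H(N)\simeq H(N^{\vee})$.

\begin{lemma}\label{lemma_degen}
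The orbit closure of a quadratic module $V$ contains a module $V_0\perp H(N_1)\perp\cdots\perp H(N_r)$, where $V_0$ is anisotropic and $N_1,\ldots,N_r$ are simple. This module has the same composition factors as $V$.
\end{lemma}
\begin{proof}
If $V$ is not anisotropic, take a simple singular submodule $N$ and a singular subspace $N'$ dual to $N$. Let $s\in\FF^{\times}$ act by $s$, $1$, $s^{-1}$ on $N$, $(N\oplus N')^{\perp}$, $N'$, respectively. This is a one-parameter subgroup of the orthogonal group. Since $N\subset N^{\perp}$ are submodules, the limit at $s=0$ exists and equals $(N^{\perp}/N)\perp H(N)$. Now use induction.
\end{proof}

Unlike in other characteristics, an anisotropic module need not be semisimple, and it is not determined by its composition factors. We need a further invariant.

\begin{defin}[of $\al_V$]
Let $\mm\subset\FF(t)$ consist of the rational functions that are regular and vanish at $t=0$. For $a\in T\otimes\mm$ the operator
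$$B=1+a+a^{\ast}$$
is invertible on $V\otimes\FF(t)$, because it is the identity at $t=0$. We set
$$\al_V(a)=\Arf(q+q_a)\in\FF(t)/\wp(\FF(t)).$$
\end{defin}

By (A1) and (A2) we have
\begin{equation}\label{eq_witt}
\al_{V\perp V'}=\al_V+\al_{V'}\quad\text{and}\quad\al_{N^{\perp}/N}=\al_V
\end{equation}
for a singular submodule $N\subset V$. Indeed, $N$ is singular for $q+q_a$ and has the same orthogonal complement with respect to $q$ and to $q+q_a$.

Suppose that $q=q^0+b(y,\cdot)^2$ for some $y\in V$, and that $\Arf(q^0+q_a)=0$. The polar form of $q^0+q_a$ is $b(\cdot,B\,\cdot)$, so (A3) gives
\begin{equation}\label{eq_compute}
\al_V(a)=(q^0+q_a)(B^{-1}y).
\end{equation}

\begin{lemma}\label{lemma_ss}
An anisotropic quadratic module $W$ with $\al_W=0$ is semisimple.
\end{lemma}
\begin{proof}
Otherwise the image of $T$ in $\End(W)$ has a non-zero radical. Let $I$ be its last non-zero power and $U=IW\neq0$. Then $I^{\ast}=I$ and $I^2=0$. Hence $b(U,U)=0$, and $I$ annihilates $U^{\perp}$. The restriction of $q$ to $U$ is thus the square of a linear form. So there is $y\in W$ such that $q^0=q+b(y,\cdot)^2$ vanishes on $U$.

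Let $c\in I$ and $a=tc$. The subspace $U$ is singular for $q^0+q_a$, its orthogonal complement is still $U^{\perp}$, and $q_a$ vanishes on $U^{\perp}$. By (A2), $\Arf(q^0+q_a)$ is the class of a constant, that is, zero. Further, $B^{-1}y=y+t(c+c^{\ast})y$ and $b(y,(c+c^{\ast})y)=0$. Therefore~\eqref{eq_compute} gives
$$\al_W(a)=q^0(y)+t\,b(y,cy).$$
By~\eqref{eq_wp}, $q(cy)=b(y,cy)^2=0$ for all $c\in I$. The submodule $Iy$ is singular, so $Iy=0$. This means that $y\in U^{\perp}$. Then $q$ vanishes on $U$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma_key}
Let $W$ be an anisotropic quadratic module in which every self-dual simple module has even multiplicity. If $\al_W=0$, then $W=0$.
\end{lemma}
\begin{proof}
Assume that $W\neq0$. By Lemma~\ref{lemma_ss}, $W$ is the direct sum of its isotypic components $W_N$, and $T$ maps onto $\prod_N\End(N)$. Components $W_N$ and $W_{N'}$ are orthogonal unless $N'\simeq N^{\vee}$. So $W$ is an orthogonal sum of blocks $W_N+W_{N^{\vee}}$. Using elements $a$ that act as zero on all blocks but one, we see that every block satisfies the hypotheses. We may therefore assume that $W$ is a single block. In each of three cases we will find a non-zero singular submodule.

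\medskip\noindent
{\bf 1.} {\it Let $N\not\simeq N^{\vee}$.} Then $W=U\oplus U'$, where $U=W_N$, $U'=W_{N^{\vee}}$, and $b$ vanishes on $U$ and on $U'$. Put $q^0(u+u')=b(u,u')$ and write $q=q^0+b(y,\cdot)^2$, where $y=y_1+y_2\in U\oplus U'$.

Let $c\in T$ act as zero on $U'$, and choose $a\in T\otimes\mm$ acting as $(1+tc)^{-1}-1$. The form $(q^0+q_a)(u+u')=b((1+a)u,u')$ is hyperbolic. By~\eqref{eq_compute},
$$\al_W(a)=b\bigl((1+a)^{-1}y_1,y_2\bigr)=b(y_1,y_2)+t\,b(cy_1,y_2).$$
Hence $q(cy_1)=b(y_2,cy_1)^2=0$. The vectors $cy_1$ fill the submodule $Ty_1$, so $y_1=0$. But then $U'$ is singular.

\medskip
From now on $N\simeq N^{\vee}$. There is a non-degenerate bilinear form $\be$ on $N$ with $\be(as,s')=\be(s,a^{\ast}s')$, unique up to a scalar. It is symmetric, since $1$ is the only square root of $1$ in $\FF$. We can write $W=N\otimes M$ and $b=\be\otimes\ga$. Here $M$ is a space of positive even dimension and $\ga$ is a non-degenerate symmetric form on $M$. Once a vector $y\in W$ has been chosen, we define a linear map $\Lambda:N\to M$ by
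$$b(y,s\otimes m)=\ga(\Lambda s,m).$$

\medskip\noindent
{\bf 2.} {\it Let $\ga$ be non-alternating.} Then $\ga$ has an orthonormal basis $m_1,\ldots,m_k$, and $\be$ is alternating. Choose a quadratic form $\kappa$ on $N$ with polar form $\be$. Put $q^0(\sum s_i\otimes m_i)=\sum\kappa(s_i)$ and write $q=q^0+b(y,\cdot)^2$, where $y=\sum y_i\otimes m_i$. Thus
\begin{equation}\label{eq_case2}
q(s\otimes m)=\kappa(s)\ga(m,m)+\ga(\Lambda s,m)^2 .
\end{equation}
The form $q^0+q_a$ is the sum of $k$ copies of $\kappa_a(s)=\kappa(s)+\be(s,as)$. As $k$ is even, its Arf invariant is zero, and $\al_W(a)=\sum\kappa_a(B^{-1}y_i)$.

Given $c\in\End(N)$, put $C=1+t(c+c^{\ast})$. The form $\kappa_{tc}\circ C^{-1}$ is congruent to $\kappa$ modulo $\mm$, so it equals $\kappa_a$ for some $a\in T\otimes\mm$. Comparison of the polar forms shows that $B=C^{-1}$. Hence
$$\al_W(a)=\sum_i\kappa(y_i)+t\sum_i\be(y_i,cy_i).$$
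Since $c$ is arbitrary, $\sum y_i\otimes y_i=0$. In other words, $\ga(\Lambda s,\Lambda s')=0$ for all $s,s'\in N$. Take a non-zero $m\in\Lambda N$, or take $m=m_1+m_2$ if $\Lambda=0$. By~\eqref{eq_case2}, the submodule $N\otimes m$ is singular.

\medskip\noindent
{\bf 3.} {\it Let $\ga$ be alternating.} Choose a symplectic basis $e_i,f_i$ of $M$, and let $\rho(\sum\xi_ie_i+\eta_if_i)=\sum\xi_i\eta_i$. Put $q^0(\sum u_i\otimes e_i+v_i\otimes f_i)=\sum\be(u_i,v_i)$ and write $q=q^0+b(y,\cdot)^2$, where $y=\sum y_i\otimes e_i+y_i'\otimes f_i$. Let $p\in N$ be the vector such that $\be(s,s)=\be(p,s)^2$ for all $s$. Then
\begin{equation}\label{eq_case3}
q(s\otimes m)=\be(p,s)^2\rho(m)+\ga(\Lambda s,m)^2 .
\end{equation}
The form $q^0+q_a=\sum\be(u_i,Bv_i)$ is hyperbolic, so $\al_W(a)=\sum\be(B^{-1}y_i,y_i')$.

Suppose that $h=h^{\ast}\in\End(N)\otimes\mm$ satisfies
\begin{equation}\label{eq_h}
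\be(s,hs)=\be(hp,s)^2\quad\text{for all }s.
\end{equation}
For $C=1+h$ we then have $\be(Cs,s)=\be(Cp,s)^2=\be(Cs,Cs)$. This says that the form $\be(\cdot,(C^{-1}+1)\,\cdot)$ is alternating. An alternating matrix is the sum of its upper triangular part and the transpose of this part. Hence $C^{-1}=1+a+a^{\ast}$ for some $a\in T\otimes\mm$. From $\al_W(a)=0$ we conclude that
\begin{equation}\label{eq_h2}
\sum_i\be(hy_i,y_i')\in\wp(\FF(t)).
\end{equation}

Denote the operator $s\mapsto\be(v,s)u$ by $uv^{\ast}$. For $u,v\in p^{\perp}$ the operator $h=t(uv^{\ast}+vu^{\ast})$ satisfies~\eqref{eq_h}, and the sum in~\eqref{eq_h2} equals $t\,\ga(\Lambda u,\Lambda v)$. Thus
\begin{equation}\label{eq_iso1}
\ga(\Lambda u,\Lambda v)=0\quad\text{for }u,v\in p^{\perp}.
\end{equation}
If $p\neq0$, fix $w\in N$ with $\be(p,w)=1$. For $u\in p^{\perp}$ the operator $h=t(uw^{\ast}+wu^{\ast})+t^2uu^{\ast}$ satisfies~\eqref{eq_h}, because $hp=tu$. Now the sum in~\eqref{eq_h2} equals $t\,\ga(\Lambda u,\Lambda w)+t^2\rho(\Lambda u)$. By~\eqref{eq_wp},
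\begin{equation}\label{eq_iso2}
\rho(\Lambda u)=\ga(\Lambda u,\Lambda w)^2\quad\text{for }u\in p^{\perp}.
\end{equation}

The form $q$ is additive on each submodule $N\otimes m$. So this submodule is singular as soon as $q$ vanishes on $p^{\perp}\otimes m$ and, if $p\neq0$, at $w\otimes m$. By~\eqref{eq_case3}, \eqref{eq_iso1} and~\eqref{eq_iso2}, this holds for every $m\in\Lambda(p^{\perp})$. It remains to treat the case $\Lambda(p^{\perp})=0$, in which $q$ vanishes on $p^{\perp}\otimes m$ for all $m$. If $p=0$, any $m\neq0$ will do. If $p\neq0$, take a non-trivial zero of the quadratic form $m\mapsto q(w\otimes m)$; it exists since $\dim M\geq2$.
\end{proof}

\section{Proof of Theorem~\ref{theo_main}}\label{section_proof}

\begin{proof}[Proof of part (a)]
Consider two points on which $\algA$ takes the same values, and let $V,V'$ be the corresponding quadratic modules. By Theorem~\ref{theo_Shitov}, each element of $T\otimes\FF(t)$ acts on $(V\oplus V')\otimes\FF(t)$ as a linear combination of words of length at most $L$. The polynomials~\eqref{eq_gens} coincide at our two points. Hence $\si_k(a)$ and $\pi_k(a)$ are the same for $V$ and $V'$ for all $a\in T\otimes\FF(t)$. By the Brauer--Nesbitt theorem, $V$ and $V'$ have the same composition factors. By Lemma~\ref{lemma_arf}, $\al_V=\al_{V'}$.

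Invariants are constant on orbit closures. By Lemma~\ref{lemma_degen}, we may assume that $V=V_0\perp H$ and $V'=V_0'\perp H'$. Here $V_0,V_0'$ are anisotropic, and $H,H'$ are sums of modules $H(N)$ with $N$ simple.

Let $U$ be a maximal singular submodule of $V_0\perp V_0'$. Then $W=U^{\perp}/U$ is anisotropic, and $\al_W=\al_V+\al_{V'}=0$ by~\eqref{eq_witt}. The composition factors of $W$ are obtained from those of $V\oplus V'$ by removing pairs $N,N^{\vee}$. So every self-dual simple module has even multiplicity in $W$. Lemma~\ref{lemma_key} gives $W=0$, that is,
$$2\dim U=\dim V_0+\dim V_0'.$$
Since $V_0$ and $V_0'$ are anisotropic, $U$ meets both of them trivially. It follows that $U$ is the graph of an isomorphism of modules $V_0\to V_0'$. This isomorphism preserves the quadratic forms, because $U$ is singular.

Now $H$ and $H'$ have the same composition factors, so $H\simeq H'$. Thus $V\simeq V'$, and all invariants agree at the two points.
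\end{proof}

For part~(b) we need an infinitesimal version of part~(a). Call $X=(X_1,\ldots,X_d)\in M_n^d$ {\it simple} if the matrices $X_i,X_i^{\ast}$ generate $M_n$.

\begin{lemma}\label{lemma_tangent}
At a simple point $X$, the common kernel of the differentials of the elements of $\algA$ has dimension at most $n(n-1)/2$.
\end{lemma}
\begin{proof}
Let $\dot X$ belong to this kernel, and let $\eps^2=0$. The points $X$ and $X+\eps\dot X$ define homomorphisms of algebras with involution $\varphi:T\to M_n$ and $\varphi_{\eps}:T\to M_n(\FF[\eps])$. Applying Theorem~\ref{theo_Shitov} in $M_n(\FF[\eps])\subset M_{2n}$, we obtain
$$\tr\varphi_{\eps}(a)=\tr\varphi(a)\quad\text{and}\quad\pi_{l+1}(\varphi_{\eps}(a))=\pi_{l+1}(\varphi(a))\quad\text{for all }a\in T.$$
If $\varphi(a)=0$, then $\varphi_{\eps}(a)=\eps C$, where $\tr(C\varphi(a'))=0$ for all $a'\in T$; hence $C=0$. Therefore $\varphi_{\eps}=\varphi+\eps\,\delta\circ\varphi$ for a derivation $\delta=[\xi,\cdot\,]$ of $M_n$. As $\delta$ commutes with the involution, $\xi+\xi^{\ast}$ is scalar. Consider the spaces
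\begin{align*}
\mathfrak c&=\{\xi\in M_n\mid \xi+\xi^{\ast}\in\FF E\},\\
\mathfrak a&=\{\xi\in\mathfrak c\mid \pi_{l+1}(A+\eps[\xi,A])=\pi_{l+1}(A)\text{ for all }A\in M_n\},\\
\mathfrak b&=\{C+C^{\ast}\mid C\in M_n\}+\FF Y,\quad\text{where }Y=\diag(E_l,0).
\end{align*}
We have shown that $\dot X\in[\mathfrak a,X]$. The space $\mathfrak b$ has dimension $n(n-1)/2+1$ and contains $E=Y+Y^{\ast}$. So it suffices to prove that $\mathfrak a=\mathfrak b$.

Over $\CC$ the matrices $C-C^{\ast}$ and $Y-\frac12E$ lie in the Lie algebra of $O(n)$. Hence the derivations defined by $C-C^{\ast}$ and by $Y$ annihilate $\pi_{l+1}$ over $\ZZ$, and $\mathfrak b\subset\mathfrak a$.

To $\xi\in\mathfrak c$ with $\xi+\xi^{\ast}=\mu E$ assign the quadratic form $q_{\xi}+\mu q$. Since $q_Y=q$, this identifies $\mathfrak c/\mathfrak b$ with the space of squares of linear forms, which is an irreducible $O(n)$-module. The space $\mathfrak a$ is $O(n)$-stable, so it equals $\mathfrak b$ or $\mathfrak c$. Finally, for $\xi=e_{1,l+1}\in\mathfrak c$ and $A=e_{11}+e_{l+1,1}$, Example~\ref{ex_plane} gives $\pi_{l+1}(A+\eps[\xi,A])=\eps$. Thus $\mathfrak a\neq\mathfrak c$.
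\end{proof}

\begin{proof}[Proof of part (b)]
If $(n,d)=(2,1)$, then $O(2)$ is generated by the diagonal torus and the transposition of the coordinates. So $R^{O(2)}=\FF[x_{11}+x_{22},\,x_{11}x_{22},\,x_{12}x_{21}]=\algA$.

In all other cases simple points exist. This is clear for $d\geq2$. For $d=1$ and $n\geq4$, let $\Omega$ be the matrix with zeros on the diagonal and ones elsewhere. Since $\Omega^2=E$, the form $b$ has the matrix $\Omega$ in some basis. In this basis take $X_1=\diag(\la_1,\ldots,\la_n)$ with general $\la_i$. The off-diagonal entries $\sum_{k\neq i,j}\la_k$ of $X_1^{\ast}=\Omega X_1\Omega$ are non-zero, so the point is simple.

By part~(a) and the surjectivity of the quotient map, the morphism $\Spec R^{O(n)}\to\Spec\algA$ is injective on closed points. In particular, its fibre over the vertex consists of the vertex only. Both algebras are graded, so $R^{O(n)}$ is finite over $\algA$. The morphism is therefore bijective, and $\Frac R^{O(n)}$ is purely inseparable over $\Frac\algA$.

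Put $r=dn^2-n(n-1)/2$. Simple points form a dense open set, and their stabilizers consist of scalars. Their orbits thus have codimension $r$, and $\Frac R^{O(n)}$ has transcendence degree at most $r$. By Lemma~\ref{lemma_tangent}, there are $s_1,\ldots,s_r\in\algA$ with linearly independent differentials at some point. They are algebraically independent, and $\Frac R$ is separable over $\FF(s_1,\ldots,s_r)$. Hence $\Frac R^{O(n)}$ is separable algebraic over $\FF(s_1,\ldots,s_r)$, and so over $\Frac\algA$.

We conclude that $\Frac R^{O(n)}=\Frac\algA$. The algebra $R^{O(n)}=R\cap\Frac R^{O(n)}$ is normal, which completes the proof.
\end{proof}

\section{Invariants that do not lift}\label{section_lift}

The obstruction comes from binary quadratic forms $r_i=a_ix^2+b_ixy+c_iy^2$, where $1\leq i\leq4$. Put
$$\Theta(r_1,r_2,r_3,r_4)=b_1\cdot\det\begin{pmatrix}a_2&b_2&c_2\\a_3&b_3&c_3\\a_4&b_4&c_4\end{pmatrix}.$$
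In characteristic two, a linear substitution with determinant $\delta$ multiplies $b_1$ by $\delta$ and the second factor by $\delta^3$. So it multiplies $\Theta$ by $\delta^4$. In this section $\OO$ is the ring of Witt vectors of $\FF$.

\begin{lemma}\label{lemma_binary}
No non-zero multiple of $\Theta$ by a scalar is the reduction of a multilinear $SL(2)$-invariant of $r_1,\ldots,r_4$ with coefficients in $\OO$.
\end{lemma}
\begin{proof}
In characteristic zero $SL(2)$ acts on binary quadratic forms through $SO(3)$. Hence the multilinear invariants are spanned by $B_{12}B_{34}$, $B_{13}B_{24}$ and $B_{14}B_{23}$, where $B_{ij}=b_ib_j-2(a_ic_j+a_jc_i)$. In each of these three products the monomials $b_1b_2a_3c_4$ and $a_1c_2b_3b_4$ have equal coefficients. In $\Theta$ their coefficients are $1$ and $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo_lift}]
Assume that $R_{\rm int}=R^{O(n)}$. Then the reduction map $\OO[M_n^d]^{O(n)}\to R^{O(n)}$ is surjective. We reach a contradiction in three steps.

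\medskip\noindent
{\bf 1.} {\it Base change.} Let $P$ be the affine space over $\OO$ of monic polynomials of degree $n$. Let $P'$ be the affine scheme of tuples $f=(f_0,f_1,\ldots,f_4)$ of monic polynomials of degrees $n-8,2,2,2,2$ whose pairwise resultants are invertible. Multiplication $P'\to P$ is \'etale, hence flat. Map $M_n^d$ to $P$ by the characteristic polynomial of $X_1$, and put $Z=M_n^d\times_PP'$.

The group $GL(n)$ acts on $Z$, and trivially on $P$ and $P'$. Taking invariants commutes with the flat base change $P'\to P$, both over $\OO$ and over $\FF$. So every $O(n)$-invariant function on $Z_{\FF}$ lifts to an invariant function on $Z$.

Let $\Q=GL(n)/O(n)$ be the scheme of non-degenerate quadratic forms. Restriction to $Z\times\{q\}$ identifies the $GL(n)$-invariant functions on $Z\times\Q$ with the $O(n)$-invariant functions on $Z$, again over both rings. Hence every $GL(n)$-invariant function on $(Z\times\Q)_{\FF}$ lifts to a $GL(n)$-invariant function on $Z\times\Q$.

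\medskip\noindent
{\bf 2.} {\it An invariant in characteristic two.} Let $(X,f,Q)$ be a point of $Z\times\Q$ over an $\FF$-algebra. The underlying free module $V$ of rank $n$ is the direct sum of the modules $V_i=\ker f_i(X_1)$, and $V_1,\ldots,V_4$ are locally free of rank two. Let $\Pi_i$ be the projection onto $V_i$. Denote by $X^{\dagger}$ the adjoint of $X_1$ with respect to the polar form of $Q$, and by $\omega\in V\otimes V$ the tensor inverse to this polar form. Define four quadratic forms on $V_1$ and a tensor in $V_1\otimes V_1$ by
$$Q_1=Q|_{V_1},\qquad Q_i=Q\circ\Pi_iX^{\dagger}|_{V_1}\quad(i=2,3,4),\qquad \psi=(\Pi_1\otimes\Pi_1X^{\dagger}\Pi_2)(\omega).$$
In a local basis of $V_1$ put
$$\Phi=\Theta(Q_1,Q_2,Q_3,Q_4)\,(\det\psi)^2 .$$
A change of basis with determinant $\delta$ multiplies the two factors by $\delta^4$ and $\delta^{-4}$. So $\Phi$ is a well defined regular function on $(Z\times\Q)_{\FF}$. It is $GL(n)$-invariant by construction. Let $\widetilde\Phi$ be an invariant lift of $\Phi$, given by step~1.

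\medskip\noindent
{\bf 3.} {\it Restriction to a family.} Write a vector of $\OO^n$ as $(v_1,\ldots,v_4,v_0)$ with $v_1,\ldots,v_4\in\OO^2$ and $v_0\in\OO^{n-8}$. Choose $\la_0,\ldots,\la_4\in\OO$ that are distinct modulo two. Let $X_1$ multiply $v_i$ by $\la_i$, let $f_i$ be the corresponding power of $t-\la_i$, and let $X_2=\cdots=X_d=0$. Keeping $X$ and $f$ fixed, consider the forms
$$Q^{r}=\sum_{1\leq i<j\leq4}\det(v_i,v_j)+q'(v_0)+\sum_{i=1}^4r_i(v_i).$$
Here $q'$ is the standard split form in $n-8$ variables, and $r_1,\ldots,r_4$ are binary forms with indeterminate coefficients.

At $r=0$ and modulo two, the polar form on the first eight coordinates has the matrix $\Omega\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, where $\Omega=\Omega^{-1}$ is the $4\times4$ matrix with zeros on the diagonal and ones elsewhere. So the determinant $\Delta\in\OO[r]$ of the polar form of $Q^r$ has invertible constant term, and
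$$\widetilde\Phi(X,f,Q^r)\in\OO[r][\Delta^{-1}]\subset\OO[[r]].$$
The group $SL(2)$, acting simultaneously on $v_1,\ldots,v_4$, fixes $X$, $f$, $Q^0$ and $\Delta$. Therefore the multilinear component of this series is an $SL(2)$-invariant of $r_1,\ldots,r_4$ over $\OO$.

We compute its reduction modulo two. At $r=0$ the operator $X^{\dagger}$ acts on the first eight coordinates as $\bigl(\Omega\diag(\la_1,\ldots,\la_4)\Omega\bigr)\otimes E_2$. For $\{i,j,k,m\}=\{1,2,3,4\}$, its $(i,j)$ block is the non-zero scalar $\la_k+\la_m$. The restriction of $Q^r$ to $V_i$ is $r_i$. Hence, for $1\leq i\leq 4$,
$$Q_i=\mu_ir_i+(\text{terms of degree at least two in }r),\qquad\mu_i\in\FF^{\times}.$$
The component of $\omega$ in $V_1\otimes V_2$ is non-degenerate at $r=0$, so $\det\psi$ has a non-zero constant term. It follows that the component of degree four of $\Phi(X,f,Q^r)$ is a non-zero scalar multiple of $\Theta(r_1,r_2,r_3,r_4)$. This contradicts Lemma~\ref{lemma_binary}.
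\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_lift}]
Part~(a) is immediate from Theorem~\ref{theo_lift}. In each degree, the integral invariants form a direct summand of the group of all integral polynomials, and its rank is the dimension of the invariants over $\CC$. So $R_{\rm int}$ has the Hilbert series of characteristic zero, which proves~(b). Part~(c) follows from $\algA\subset R_{\rm int}\subsetneq R^{O(n)}$ and Theorem~\ref{theo_main}(b).
\end{proof}

\end{document}
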